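# Pseudo-Anosov representatives of stable Hamiltonian structures are not unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zung's main theorem states that a transitive pseudo-Anosov flow on a hyperbolic 3-manifold is determined up to isotopy by its exact stable Hamiltonian class. We show that this is false, so it has no proof at full strength. The reason is that a full Lutz twist can be realized by an exact stable homotopy. Our counterexample is a surgery on the Borromean rings. We then recover the conclusion under a stronger hypothesis, using a single moduli space of cylinders in place of rational symplectic field theory.

## 1 Introduction

By a theorem of Thurston [T2], isotopic pseudo-Anosov homeomorphisms of a closed surface are conjugate by a homeomorphism isotopic to the identity. Zung [Z] proposed a counterpart for flows. He blows up finitely many orbits of a transitive pseudo-Anosov flow $\varphi$ to obtain a stable Hamiltonian structure, or SHS, denoted $(\omega_\varphi,\lambda_\varphi)$.

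Call two flows *isotopy equivalent* if a homeomorphism isotopic to the identity takes the unoriented orbits of one to those of the other. The main theorem of [Z], stated there subject to the foundations of symplectic field theory (SFT), is the following.

**Statement 1.1.** *Let $\varphi_1,\varphi_2$ be transitive pseudo-Anosov flows on a closed hyperbolic 3-manifold. If their SHS are exact stable homotopic, then the flows are isotopy equivalent. On a general closed 3-manifold, each stable Hamiltonian class contains finitely many such flows.*

We set out to simplify its proof, and found instead that the statement fails.

**Theorem A.**

1. *Some closed hyperbolic integer homology sphere carries two transitive pseudo-Anosov flows that are not isotopy equivalent, although their SHS are exact stable homotopic.*
2. *The unit tangent bundle of a closed oriented hyperbolic surface carries infinitely many transitive Anosov flows, no two isotopy equivalent, whose SHS can be chosen in one exact stable homotopy class.*

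The cause is that stable homotopy is flexible. Call an SHS *tubular* if $d\lambda$ is supported inside finitely many disjoint solid tori on which the SHS is rotationally symmetric. Zung's structures are tubular.

**Theorem B.** *Consider two SHS on a closed, connected, oriented 3-manifold. Suppose that each is either tubular with $\omega$ exact, or equal to $(d\alpha,\alpha)$ for a positive contact form $\alpha$. They are exact stable homotopic if and only if their Reeb fields are homotopic through nowhere vanishing vector fields.*

**Remark 1.2.** In particular, the standard contact form on $S^3$ is exact stable homotopic to an overtwisted one. The introduction to the arXiv version of [CV] asserts the opposite, conditionally, as a consequence of the invariance of SFT under stable homotopy. The proof in [Z] rests on the same invariance principle; see Remark 4.1. Our proofs of Theorems A and B use no holomorphic curves.

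The conclusion of Statement 1.1 does hold if each SHS occurs as a hypersurface in the symplectization of the other. The terms below are defined in Section 2.3.

**Theorem C.** *Let $\varphi_1,\varphi_2$ be transitive pseudo-Anosov flows on a closed oriented hyperbolic 3-manifold. If they have stable Hamiltonian models each of which embeds in the other, then they are isotopy equivalent.*

Theorem C needs SFT compactness and classical transversality, but no virtual perturbations or homology theory. Like [Z], it follows the strategy of Barthelmé–Bowden–Mann [BM] and ends with the reconstruction theorem of Barthelmé–Frankel–Mann [BFM]. Baldwin–Sivek–Zung [BSZ, §2.2] proved a contact version using cylindrical contact homology. Stretching a cylinder to force an orbit is a familiar device; see for instance [HMS].

The closest precedent for Theorem B is the work of Cieliebak–Volkov [CV]. They describe symmetric SHS by plane curves and join those with equal turning, so Lemmas 3.1 and 3.2 are versions of their results. Our addition is Proposition 3.3, which changes the turning. The idea of filling a symmetric fibered link and comparing singular orbits appears in [BSZ], and the effect of Dehn twists on Anosov flows is studied in [BM].

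### 1.1 The finiteness conjecture

The argument in [Z] for the last sentence of Statement 1.1 counts flows up to isotopy equivalence. Theorem A(2) refutes that count. If one counts up to arbitrary orbit equivalence, the sentence is a special case of the finiteness conjecture for pseudo-Anosov flows, and we neither prove nor refute it.

For hyperbolic manifolds, that conjecture is proved in a preprint of Gabai–Li [GL]; see also Bowden–Colin [BC]. For atoroidal rational homology spheres, the applications in [Z] were reproved in [BSZ] using contact isotopy. Our examples do not affect those results.

## 2 Preliminaries

Throughout, $M$ is a closed, connected, oriented 3-manifold.

### 2.1 Stable Hamiltonian structures

An SHS is a pair $(\omega,\lambda)$ of a 2-form and a 1-form with
$$d\omega=0,\qquad \lambda\wedge\omega>0,\qquad \ker\omega\subset\ker d\lambda .$$
(The inclusion is misprinted in the opposite direction in [Z], whose structures have $d\lambda=0$ on an open set.) Thus $d\lambda=f\omega$ for a function $f$. The Reeb field $R$ spans $\ker\omega$ and has $\lambda(R)=1$. Its homotopy class is equivalent data to the homotopy class of $\lambda$ among nowhere vanishing 1-forms.

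As in [Z] and [CV], an *exact stable homotopy* is a smooth path of SHS along which $[\omega]$ is constant. The 1-forms that stabilize a given $\omega$ form a convex set.

### 2.2 Two h-principles

The first is the relative Whitney–Graustein theorem.

**Theorem 2.1** ([Sm]). *Let $h_0,h_1:[0,1]\to\mathbb C$ be immersions, and put $l_t=(1-t)h_0+th_1$. Suppose that $h_0'$ and $h_1'$ are homotopic through nowhere vanishing maps that equal $l_t'$ near the endpoints. Then $h_0$ and $h_1$ are homotopic through immersions that equal $l_t$ near the endpoints.*

**Theorem 2.2** (Eliashberg [E]; see also [BEM, Theorem 1.2]). *Let $\alpha_0,\alpha_1$ be positive contact forms on a compact connected 3-manifold $N$. Suppose that both are overtwisted in the interior, and that they are homotopic through nowhere vanishing 1-forms fixed near $\partial N$. Then they are homotopic through contact forms fixed near $\partial N$.*

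### 2.3 Models and embeddings

This subsection is needed only for Theorem C. We call an SHS a *model* for a pseudo-Anosov flow $\varphi$ if the following hold for some map $\pi:M\to M$ homotopic to the identity, some finite set $\Gamma$ of closed orbits containing the singular ones, and some constant $C$.

* **(M1)** The Reeb flow is Morse–Bott and has no contractible closed orbit.
* **(M2)** The map $\pi$ sends each Reeb orbit into an orbit of $\varphi$.
* **(M3)** For each closed orbit $c\notin\Gamma$, the set $\pi^{-1}(c)$ is one closed Reeb orbit, mapped homeomorphically to $c$. It is hyperbolic, with eigenvalues of the same sign as those of $c$. Its period is at most $C$ times that of $c$.

These conditions spell out what we mean by a blowup. In [Z], the map $\pi$ is the blowdown, and the Morse–Bott condition is assumed in §4.2.

We say that $(\omega',\lambda')$ *embeds in* $(\omega,\lambda)$ if there are $W$ and $\iota$ as follows.

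* $W=[a,b]\times M$ satisfies $1+tf>0$, so that $\Omega=\omega+d(t\lambda)$ is symplectic on $W$.
* $\iota:M\to\operatorname{int}W$ is an embedding homotopic to a slice, and $\ker\iota^*\Omega=\ker\omega'$.

This is a variant of the cobordism equivalence of [Z, §2.1]. For example, contact forms for isotopic contact structures embed in each other, as graphs in the symplectization.

## 3 Constructions

### 3.1 Symmetric solid tori

Let $V=S^1\times D^2$ have coordinates $\psi$, $s=r^2\in[0,1]$ and $\theta$, and orient it by $d\psi\wedge ds\wedge d\theta$. A smooth curve $h:[0,1]\to\mathbb C$ with $h(0)\in\mathbb R$ defines a smooth 1-form
$$\alpha_h=\operatorname{Re}h(s)\,d\psi+\operatorname{Im}h(s)\,d\theta .$$
For two such curves,
$$\alpha_g\wedge d\alpha_h=\det(g,h')\,d\psi\wedge ds\wedge d\theta .$$
Hence $(d\alpha_h,\alpha_g)$ is an SHS exactly when
$$\det(g,h')>0,\qquad \det(g',h')=0. \tag{1}$$
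We then say that $g$ *stabilizes* $h$, and we call the SHS *rotationally symmetric*.

The form $\alpha_h$ is a positive contact form exactly when $h$ winds counterclockwise about $0$. If it winds through more than a half turn, it is overtwisted. Indeed, if $h(s_0)$ is real with $0<s_0<1$, the disk $\{\psi=0,\ s\le s_0\}$ is tangent to $\ker\alpha_h$ along its boundary.

Call $h$ *admissible* if it is an immersion and
$$h(0)\in\mathbb R,\qquad \operatorname{Im}h'(0)>0,\qquad \det(h'(1),h''(1))\ne0 .$$
Its *turning* $w(h)$ is $\arg h'(1)$, for the continuous branch with $\arg h'(0)\in(0,\pi)$. Inserting a small curl changes $w(h)$ by $2\pi$ or $-2\pi$, as we choose.

**Lemma 3.1.** *Let $h_t$ be a smooth path of admissible curves, with $h_t'$ independent of $t$ near $s=1$. Let $g$ solve (1) near $s=1$. Then there is a smooth path of stabilizers $g_t$ equal to $g$ near $s=1$. If $h_t$ runs counterclockwise along the unit circle on $[0,\frac12]$, we may take $g_t=h_t$ there.*

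*Proof.* The unit normal $n(h)=-ih'/|h'|$ solves (1) for every immersion $h$. To get a real value at $s=0$, let $A_t$ be the shear that fixes the real axis and makes $h_t'(0)$ vertical. Since (1) is invariant under $SL_2(\mathbb R)$, the curve $n_t=A_t^{-1}n(A_th_t)$ stabilizes $h_t$, and $n_t(0)=1$. In the unit circle case, $A_t$ is the identity and $n_t=h_t$ on $[0,\frac12]$.

Now work on a short interval ending at $1$, on which $h'=h_t'$ and $h''$ are linearly independent. There, solutions $v$ of (1) correspond bijectively to positive functions $p$, through the linear system
$$\det(v,h')=p,\qquad \det(v,h'')=p'.$$
Indeed, given the first equation, the second is equivalent to $\det(v',h')=0$. Use a cutoff to pass from the function of $n_t$ to the function of $g$. ∎

Fix a smooth function $\tau:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$.

**Lemma 3.2.** *Let $h_0,h_1$ be admissible, with stabilizers $g_0,g_1$. Suppose that $w(h_0)=w(h_1)$, and that $h_0'=h_1'$ and $g_0=g_1$ near $s=1$. Then the two pairs are joined by a path $(h_t,g_t)$ of stabilized curves such that, near $s=1$,*
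$$h_t=h_0+\tau(t)(h_1-h_0),\qquad g_t=g_0 .$$

*Proof.* At $s=0$, the linear interpolation is real and its derivative lies in the upper half plane. Near $s=1$, its derivative is independent of $t$. So equality of the turnings gives the homotopy of derivatives required in Theorem 2.1. Stabilize the resulting path by Lemma 3.1, and reparametrize it by $\tau$. While $\tau$ is constant near $t=0$ and $t=1$, interpolate linearly to the stabilizers $g_0$ and $g_1$. ∎

### 3.2 Changing the turning

The turning cannot change along a symmetric homotopy fixed near the boundary. It can change once symmetry is dropped.

**Proposition 3.3.** *Let $h_0,h_1$ be admissible, with stabilizers $g_0,g_1$, and suppose that the two pairs agree near $s=1$. Then there is a path $(\beta_t,\lambda_t)$ from $(\alpha_{h_0},\alpha_{g_0})$ to $(\alpha_{h_1},\alpha_{g_1})$, fixed near $\partial V$, such that every $(d\beta_t,\lambda_t)$ is an SHS.*

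*Proof.* Consider all pairs with the given germ at $s=1$. Their turnings lie in one coset of $2\pi\mathbb Z$, and Lemma 3.2 joins any two with equal turning. So it suffices, for each $w$ in this coset, to join some pair of turning $w$ to some pair of turning $w+2\pi$.

Choose an admissible $h$ with the given germ such that
$$h(s)=e^{8\pi is}\quad\text{on }[0,\tfrac12].$$
Insert curls in $(\frac12,1)$ to arrange $w(h)=w$. By Lemma 3.1, there is a stabilizer $g$ with the given germ that equals $h$ on $[0,\frac12]$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac13,1]$. Put
$$\tilde h=e^{2\pi i\chi}h,\qquad \tilde g=e^{2\pi i\chi}g .$$
Then $\tilde g$ stabilizes $\tilde h$, and $w(\tilde h)=w+2\pi$.

On $V'=\{s\le\frac12\}$, both $\alpha_h$ and $\alpha_{\tilde h}$ are positive contact forms. They agree near $\partial V'$ and share the overtwisted disk $\{\psi=0,\ s\le\frac18\}$. They differ by a full Lutz twist, which preserves the homotopy class by the following standard argument. Choose a bump function $\kappa$ supported in $(\frac15,\frac25)$ and positive on $[\frac14,\frac13]$. Then
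$$(1-t)\alpha_h+t\alpha_{\tilde h}+t(1-t)\kappa(s)\,ds$$
never vanishes, since for $0<t<1$ it has a $ds$ component wherever $h\ne\tilde h$.

Theorem 2.2 now gives contact forms $\beta_t$ on $V'$ from $\alpha_h$ to $\alpha_{\tilde h}$, fixed near $\partial V'$. Put $\lambda_t=\beta_t$ on $V'$, and put $(\beta_t,\lambda_t)=(\alpha_h,\alpha_g)$ on $V\setminus V'$. These fit together smoothly because $g=h$ on $[0,\frac12]$. ∎

### 3.3 The main construction

*Proof of Theorem B.* A stable homotopy gives a homotopy of Reeb fields. For the converse, Theorem 2.2 on $M$ reduces us to joining each given SHS to some $(d\alpha,\alpha)$ with $\alpha$ a positive overtwisted contact form.

*The contact case.* Choose a transverse knot. By the neighbourhood theorem for transverse knots [G], we can multiply the contact form by a positive function so that it equals $\alpha_h$ on a solid torus, with $h(s)=e^{i\varepsilon s}$. Proposition 3.3 replaces $h$ by $e^{2\pi i\chi}h$, each curve being its own stabilizer. The new contact form is overtwisted.

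*The tubular case.* Write the SHS as $(d\alpha_{h_j},\alpha_{g_j})$ on the solid tori $V_j$. There is at least one solid torus, since otherwise Stokes' theorem gives $\int\lambda\wedge\omega=0$.

We first make each $h_j$ admissible. By (1), $\operatorname{Im}h_j'(0)\neq0$. We make it positive by replacing $(\psi,\theta)$ with $(-\psi,-\theta)$ if necessary. Near $s=1$ the curve $g_j$ is constant, so small compactly supported perturbations of $h_j$ there preserve (1) and are exact. Use one to create a point of nonzero curvature, and shrink $V_j$ so that it ends at that point.

Write $\omega=d\beta$. On $V_j$, the closed form $\beta-\alpha_{h_j}$ equals $c_j\,d\psi+dF_j$. Add $c_j$ to $h_j$, and subtract from $\beta$ the differential of a common extension of the $F_j$. Now $\beta=\alpha_{h_j}$ on $V_j$.

Choose $K$ so large that $(\beta+K\lambda)\wedge\omega>0$. Off the support of $d\lambda$, the form $\beta+K\lambda$ has differential $\omega$, so it is contact there. Near $\partial V_j$, it is given by the curve
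$$h_j+Kg_j=\rho e^{i\vartheta},\qquad \rho>0,\quad\vartheta'>0 .$$
Take a branch with $\vartheta(1)>2\pi$. Extend $\rho$ and $\vartheta$ to $[0,1]$ with $\rho>0$, $\vartheta'>0$ and $\vartheta(0)=0$. This gives an admissible curve $k_j$. The forms $\alpha_{k_j}$ inside the solid tori and $\beta+K\lambda$ outside them make up an overtwisted contact form $\alpha$ on $M$.

Insert curls in $k_j$ to obtain $\hat k_j$ with $w(\hat k_j)=w(h_j)$. By Lemma 3.1, both $k_j$ and $\hat k_j$ have stabilizers equal to $g_j$ near $s=1$. Now perform three homotopies.

1. Move every $h_j$ to $\hat k_j$ by Lemma 3.2. Outside the solid tori, keep the SHS fixed and use the primitive $\beta+\tau(t)K\lambda$. The primitives match near each $\partial V_j$.
2. Move every $\hat k_j$ to $k_j$ by Proposition 3.3. The 2-form is now $d\alpha$.
3. Move the stabilizing form linearly to $\alpha$.

The 2-form has a global primitive at every stage, so the homotopy is exact. ∎

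### 3.4 The structures associated with a flow

We read off three features of the definition of $(\omega_\varphi,\lambda_\varphi)$. Theorem A(1) uses only the first two.

**(Z1) It is tubular.** The construction [Z, §§3.2–3.3] starts with a mapping torus, on which $\lambda$ is closed, and replaces finitely many solid tori. On each new solid torus, $\lambda$ is a radial combination of $d\psi$ and $d\theta$ that is closed near the boundary. The 2-form there is the contraction of a symmetric volume form with a radial combination of $\partial_\psi$ and $\partial_\theta$. It therefore equals $ds\wedge(a(s)\,d\psi+b(s)\,d\theta)$, which is $d\alpha_h$ for $h(s)=\int_0^s(a+ib)$.

**(Z2) It is natural.** Let $\sigma$ be an orientation preserving diffeomorphism. Transporting all choices by $\sigma$ shows that $\sigma_*(\omega_\varphi,\lambda_\varphi)$ is an output of the construction for $\sigma\varphi\sigma^{-1}$.

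**(Z3) Its Reeb field is homotopic to the generator of $\varphi$.** Both fields are positively transverse to the pages of one open book and orient its binding in the same way, so their convex combinations never vanish. Moreover, the definition allows the dual of $[\omega_\varphi]$ to be any interior point of the cone spanned by the closed orbits [Z, §3.5]. The additional blowups and radial rescalings used there preserve (Z1).

## 4 Proof of Theorem A

### 4.1 Surgery on the Borromean rings

Realize the Borromean rings $B_1\cup B_2\cup B_3$ as the ellipse
$$B_1=\{z=0,\ x^2+y^2/4=1\}$$
and its images under cyclic permutation of the coordinates. The rotation $\sigma(x,y,z)=(-x,-y,z)$ preserves each component. It preserves the orientation of $B_1$ and reverses those of $B_2$ and $B_3$.

This link is hyperbolic [T1]. It is fibered because it is the closure of the homogeneous braid $(\sigma_1\sigma_2^{-1})^3$ [St]. Its monodromy is therefore pseudo-Anosov. All linking numbers vanish, so the fiber meets the $j$th boundary torus in the Seifert longitude $\ell_j$. The stable prongs of the suspension flow meet that torus in a multicurve $a_j\mu_j+b_j\ell_j$, where $\mu_j$ is the meridian and $a_j\ge1$.

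Let $M$ be the filling along the slopes $\mu_j+n_j\ell_j$, with all $n_j$ large. It is an integer homology sphere, and it is hyperbolic by Thurston's Dehn surgery theorem [T1].

Fried's construction ([Fri]; see [BSZ, §2.3]) extends the suspension flow to a transitive pseudo-Anosov flow $\varphi$ on $M$. The $j$th core $c_j$ is an orbit with
$$p_j=|a_jn_j-b_j|$$
prongs. The flow is isotopy equivalent to a smooth pseudo-Anosov flow [AT, §5], which we may use in its place. Choose the $n_j$ so that the $p_j$ are distinct, are at least $3$, and exceed the number of prongs of every other orbit. Orient each $c_j$ by the flow.

The involution $\sigma$ acts affinely on the three boundary tori, with linear parts $I$, $-I$ and $-I$. It therefore extends to an orientation preserving involution of $M$, for which there are free homotopies
$$\sigma(c_1)\simeq c_1,\qquad \sigma(c_2)\simeq c_2^{-1}. \tag{2}$$
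Put $\varphi'=\sigma\varphi\sigma^{-1}$.

*The flows are not isotopy equivalent.* Suppose that $H$ is an isotopy equivalence from $\varphi$ to $\varphi'$. Since $M$ is connected, $H$ either preserves the direction of all orbits or reverses the direction of all orbits. Record this by $\epsilon=\pm1$. Orbit equivalences preserve the number of prongs, so $H(c_j)=\sigma(c_j)^\epsilon$. By (2),
$$c_1\simeq c_1^{\epsilon},\qquad c_2\simeq c_2^{-\epsilon}.$$
So one of $c_1,c_2$ is conjugate to its inverse in $\pi_1(M)$. Both are nontrivial, being closed orbits of a pseudo-Anosov flow. The conjugating element would then reverse an axis in $\mathbb H^3$ and fix a point on it. This is impossible, since $\pi_1(M)$ acts freely.

*Their SHS are exact stable homotopic.* On an integer homology sphere, $\pi_3(S^2)=\mathbb Z$ acts freely and transitively on homotopy classes of nowhere vanishing vector fields, by modification in a ball [G, §4.2]. Orientation preserving diffeomorphisms commute with this action, so $\sigma$ acts as a translation. Since $\sigma^2=1$, the translation is trivial.

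Thus $(\omega_\varphi,\lambda_\varphi)$ and its image under $\sigma$ have homotopic Reeb fields. By (Z2), that image is $(\omega_{\varphi'},\lambda_{\varphi'})$. Both structures are tubular by (Z1), and their 2-forms are exact since $H^2(M;\mathbb R)=0$. Theorem B applies, which proves Theorem A(1). ∎

### 4.2 Geodesic flows

Let $\varphi$ be the geodesic flow on $M=UT\Sigma$, and let $c$ be a nonseparating simple closed geodesic. Choose $u:\Sigma\to\mathbb R/2\pi\mathbb Z$ of degree one along $c$, and put
$$F(x,v)=(x,e^{iu(x)}v),\qquad \varphi_n=F^n\varphi F^{-n}.$$

Closed geodesics span $H_1(M;\mathbb R)=H_1(\Sigma;\mathbb R)$ as a cone, so by (Z3) we may take $\omega_\varphi$ exact. The generator of $\varphi$ is nowhere parallel to the vertical field, so the two are homotopic. The map $F$ preserves the vertical field. By (Z1)–(Z3) and Theorem B, the SHS of all the $\varphi_n$ are exact stable homotopic.

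Exactly two closed orbits of $\varphi$ can be oriented so as to project to the free homotopy class of $c$. They are $(c,\dot c)$ and $(c,-\dot c)$, and rotating the fibers shows that they represent the same class $\gamma$. The corresponding class for $\varphi_n$ is $\gamma z^n$, where $z$ is the central class of the fiber.

An isotopy equivalence between $\varphi_m$ and $\varphi_n$ would make $\gamma z^m$ conjugate to $\gamma z^n$. The conjugating element projects into the centralizer $\langle c\rangle$ of $c$, so it commutes with $\gamma$. Hence $m=n$, which proves Theorem A(2). ∎

**Remark 4.1.** The false step in [Z] is Lemma 4.8. It asserts that a primitive class, all of whose Reeb orbits have the same Lefschetz index, remains represented after an exact stable homotopy. Let $\alpha$ be the contact form of the geodesic flow. Theorem B joins $\alpha$ to $F_*\alpha$. Yet $\gamma$ is represented by exactly one Reeb orbit of $\alpha$, and by none of $F_*\alpha$.

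The proof of that lemma composes the maps of a long chain of short cobordisms. It gives no bound on the periods of the intermediate orbits, so the composite may involve infinite sums. We suspect that this is where it breaks down. Nothing above depends on this diagnosis.

## 5 Proof of Theorem C

In this section $M$ is hyperbolic, and $T(\gamma)$ denotes the period of a closed Reeb orbit $\gamma$.

### 5.1 Holomorphic cylinders and free homotopy classes

We use two standard facts.

**Fact 5.1** ([BEHWZ], [CM]). In a completed cobordism with Morse–Bott stable ends, a sequence of holomorphic cylinders with fixed ends and bounded energy has a convergent subsequence. The limit is a stable building of arithmetic genus zero with the same two ends. This also holds when the almost complex structures converge, or are stretched along a Morse–Bott stable hypersurface.

**Fact 5.2** ([W, Lectures 7 and 8]). Consider cylinders with nondegenerate ends.

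* The index is additive under concatenation. It is even if both ends are hyperbolic of the same sign.
* Trivial cylinders are regular of index $0$. For a generic $\mathbb R$-invariant structure, all other somewhere injective cylinders have index at least $1$.
* For a structure generic on an open set $U$, somewhere injective cylinders meeting $U$ are regular. For a path generic on $U$, they are parametrically regular, and so have index at least $-1$.

**Proposition 5.3.** *Suppose that $(\omega',\lambda')$ embeds in $(\omega,\lambda)$, and that both satisfy (M1). There is a constant $C$ with the following property. Let $\gamma$ be a Reeb orbit of $(\omega,\lambda)$ in a primitive class $g$, and suppose that all its Reeb orbits in the classes $g^{\pm1}$ are hyperbolic of the same sign. Then $(\omega',\lambda')$ has a Reeb orbit $\mu$ in the class $g$ or $g^{-1}$ with $T(\mu)\le C\,T(\gamma)$.*

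*Proof.* After changing the sign of $\lambda'$ if necessary, $(\iota^*\Omega,\lambda')$ is an SHS. So $\iota(M)$ has a collar $[-\varepsilon,\varepsilon]\times M$ in $\operatorname{int}W$ on which $\Omega=\iota^*\Omega+d(\rho\lambda')$, where $\rho$ is the collar coordinate. Let $U$ be the complement of this collar in $\operatorname{int}W$.

Fix a generic $\mathbb R$-invariant almost complex structure $J_0$ on $\mathbb R\times M$ adapted to $(\omega,\lambda)$. Consider structures $J$ that are compatible with $\Omega$ on $W$ and equal $J_0$ outside $\operatorname{int}W$. Let $\mathcal M(J)$ be the space of $J$-holomorphic cylinders with one positive and one negative end, both at $\gamma$.

*Step 1: energy.* Any $u\in\mathcal M(J)$ projects to a torus in $M$. This torus is null-homologous, since $M$ is hyperbolic. Hence $u$ has index $0$ and $\int u^*\omega=0$. By Stokes' theorem, its energy is bounded independently of $J$, and
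$$\int_{u^{-1}(W)}u^*\Omega\le(b-a)\,T(\gamma). \tag{3}$$
For $J=J_0$, the integrand $u^*\omega$ is nonnegative. So $\mathcal M(J_0)$ consists of the trivial cylinder alone.

*Step 2: limits are chains of cylinders.* The dual graph of a limit building is a tree. A leaf carrying neither of the two ends would be a nonconstant plane or sphere. Planes are excluded by (M1), and spheres by $\pi_2(M)=0$. So the tree is a path between the two ends. It has no nodes, since $g\neq1$.

Every component is therefore a cylinder with ends in the classes $g^{\pm1}$. Each is somewhere injective, since a multiple cover would either cover a plane or make $g$ a proper power.

*Step 3: the cylinder persists.* Let $J$ be generic on $U$, and join it to $J_0$ by a path generic on $U$. Consider a limit building along this path. Every component has even index by our hypothesis on $g$. So the nontrivial $J_0$-holomorphic components have index at least $2$.

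A component of the main level either meets $U$ or is $J_0$-holomorphic. In both cases its index is at least $-1$, and hence at least $0$. The total index is $0$, so there is no symplectization level and no breaking.

The parametrized moduli space is thus a compact 1-manifold with exactly one boundary point over $J_0$. It follows that $\mathcal M(J)\ne\emptyset$.

*Step 4: stretching.* Choose structures $J_n$, generic on $U$ and convergent there, that make the collar a cylindrical neck $[-n,n]\times M$. Take $u_n\in\mathcal M(J_n)$ and pass to a limit. The hypersurface $\iota(M)$ separates the two ends. By Step 2, the limiting chain therefore breaks along a Reeb orbit $\mu\subset\iota(M)$ in the class $g$ or $g^{-1}$.

For large $n$, the curve $u_n$ contains an annulus $C^1$-close to $[s_n,s_n+1]\times\mu$ in the neck. Replace $\rho$ by a nondecreasing function of the neck coordinate that climbs from $-\varepsilon$ to $\varepsilon$ on $[s_n,s_n+1]$. This leaves the integral in (3) unchanged and its integrand nonnegative. The contribution of the annulus tends to $2\varepsilon T(\mu)$. Hence $2\varepsilon T(\mu)\le(b-a)T(\gamma)$. ∎

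### 5.2 Closed orbits

The orbit space $\mathcal O$ of a pseudo-Anosov flow lifted to $\widetilde M=\mathbb H^3$ is a plane [FM], on which $\pi_1(M)$ acts preserving orientation. We use the following standard properties [BFM, §2].

* A nontrivial element $g$ has a fixed point exactly when $g$ or $g^{-1}$ is represented by a closed orbit, possibly iterated.
* Leaves are properly embedded, and each contains at most one periodic point.
* A stable leaf and an unstable leaf meet at most once.

We also need two theorems.

**Theorem 5.4** ([BFM, Theorem 1.1 and Proposition 1.2]). *Two transitive pseudo-Anosov flows on a closed hyperbolic 3-manifold are isotopy equivalent if the same elements of $\pi_1(M)$ have fixed points in their orbit spaces.*

**Theorem 5.5** (Brouwer; see [Fra]). *If an orientation preserving homeomorphism of the plane has no fixed point, then every point has a neighbourhood disjoint from its images under all nonzero powers.*

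The period bound in Proposition 5.3 lets us ignore the orbits created by blowing up. We approximate an arbitrary class by long primitive classes that avoid them.

*Proof of Theorem C.* By Theorem 5.4 and symmetry, it suffices to rule out an element $g$ that fixes a point $x\in\mathcal O_1$ but has no fixed point in $\mathcal O_2$. By Theorem 5.5, we may replace $g$ by any nonzero power. So assume that $g$ preserves every half-leaf at $x$ and translates the corresponding orbit forwards.

*Step 1: a wandering property.* Let $\tilde\pi_2$ be the equivariant lift of the map $\pi$ of the second model, and let $Q\subset\mathbb H^3$ be compact. Cover the image of $\tilde\pi_2(Q)$ in $\mathcal O_2$ by finitely many neighbourhoods from Theorem 5.5, say $N(Q)$ of them. By (M2),

$(*)$ each lifted Reeb orbit of the second model meets $g^jQ$ for at most $N(Q)$ values of $j$.

*Step 2: approximating classes.* Choose adjacent unstable and stable half-leaves $L^u,L^s$ at $x$. Half-leaves of a transitive flow are dense in $M$. So there is $k\in\pi_1(M)$ such that $L^u$ and $kL^s$ cross at an interior point $y$, which is a homoclinic orbit. The usual horseshoe construction, in the quadrant between $L^u$ and $L^s$, gives closed orbits $c_n$ of $\varphi_1$ for all large $n$. They have period $O(n)$ and represent
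$$g_n=g^nk .$$
The element $k$ does not commute with $g$. Otherwise $g$ would preserve both $L^u$ and $kL^s$, and would fix the nonperiodic point $y$.

Let $A\subset\mathbb H^3$ be the axis of $g$, let $\ell$ be its translation length, and pick $o\in A$. The stabilizer of $A$ is cyclic, so $kA\neq A$. By discreteness, these two axes share no endpoint. The $g_n$-invariant broken geodesic through $o$, $g^no$ and $g_no$ is therefore a uniform quasigeodesic for large $n$. So the axis $A_n$ of $g_n$ has a fundamental segment $I_n$, of length $n\ell+O(1)$, lying within a uniformly bounded distance of $A$.

For large $n$, the element $g_n$ is primitive. Indeed, suppose that $g_n=h^m$ with $m\ge2$. Then $I_n\cap hI_n$ contains at least half of $I_n$, and stays boundedly close to both $A$ and $hA$. Distinct translates of $A$ can stay that close only for a bounded length. So $hA=A$, which gives the contradiction $kA=A$.

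*Step 3: transferring the orbits.* The $g_n$ are primitive and their translation lengths tend to infinity. So for large $n$, no iterate of an orbit in $\Gamma_1$ represents $g_n^{\pm1}$. By (M2), all Reeb orbits of the first model in these classes are then of the kind described in (M3).

They all have the same sign. For if one is negative hyperbolic, then $g_n$ exchanges the two sides of the corresponding stable leaf in $\mathcal O_1$, and so has no other fixed point.

Apply Proposition 5.3 to the Reeb orbit over $c_n$. We obtain a Reeb orbit $\mu_n$ of the second model in the class $g_n^{\pm1}$. Its hyperbolic length is at most $C'n$, with $C'$ independent of $n$.

*Step 4: the contradiction.* Let $\tilde\mu_n$ be a $g_n$-invariant lift of $\mu_n$. Nearest point projection maps it onto $A_n$. At distance at least $r$ from $A_n$, this projection divides lengths by at least $\cosh r$. Fix $r$ with $C'/\cosh r<\ell/2$.

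Then a subset of $I_n$ of length at least $n\ell/2-O(1)$ lies within distance $r$ of $\tilde\mu_n$. Since $I_n$ stays boundedly close to $A$, there is a fixed closed ball $Q$ about $o$ such that the number of translates $g^jQ$ met by $\tilde\mu_n$ tends to infinity. This contradicts $(*)$. ∎

## 6 Questions

**Question 6.1.** Our homotopies pass through structures with contractible Reeb orbits. Does Statement 1.1 hold for exact stable homotopies along which no such orbit appears?

**Question 6.2.** Is every SHS on a closed 3-manifold determined, up to exact stable homotopy, by $[\omega]$ and the homotopy class of its Reeb field?

**Question 6.3.** The two flows in Section 4.1 are conjugate by $\sigma$, which is not isotopic to the identity. Is there a finite cover on which their lifts are not orbit equivalent at all?
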